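# A sharp bound on the entropy of radiation for boundary quenches in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement entropy of the radiation emitted when a boundary operator excites a boundary conformal field theory (BCFT) in $d\ge3$ dimensions. Although the stress tensor in this state contains an arbitrary function, we show that the averaged null energy condition implies a bound on the entropy at all times which depends only on the dimension of the operator. The bound is that of a homogeneous CFT in $d-1$ dimensions, and it cannot be lowered. The same method gives a sum rule and optimal two-sided bounds for the OPE coefficient of the displacement operator. We then solve the holographic quench in AdS$_4$/BCFT$_3$ for any brane tension, to first order in the mass. At positive tension the entropy decays more slowly than displacement exchange predicts, and in the limit of critical tension it saturates our bound at all times.

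## 1 Introduction and discussion

How much entanglement can a given amount of energy carry? The question appears in many places, from the Bekenstein bound to the Page curve. A local quench in a conformal field theory (CFT) provides a controlled version of it: an operator injects energy near a point, and one follows the entropy of a ball as the radiation leaves [1–4].

Bianchi, Mattiello and Sisti [1] analyzed this process in dimension $d>2$. For a scalar primary of dimension $\Delta$ in a homogeneous CFT, they used positivity of relative entropy [5,6] to show that the excess of entropy obeys

$$
\Delta S\le \Delta\,B_d(\xi),\qquad B_d(\xi)=\frac{\sqrt\pi\,\Gamma(\frac d2)}{2\,\Gamma(\frac{d+3}2)}\,\xi^{d/2}\,{}_2F_1\!\left(1,\tfrac d2;\tfrac{d+3}2;\xi\right). \tag{1.1}
$$

Here $\xi\in(0,1]$ is a cross-ratio that vanishes at early and late times.

Much less is known when the operator lives on a conformal boundary, which is the case relevant for double holography. An explicit bound at all times was found for $d=2$ in [2]. For $d>2$, symmetry does not fix the stress tensor in the excited state, and refs. [1,2] evaluated the bound only for $\xi\to0$. Taking the displacement operator $D$ to dominate this limit, they obtained a term proportional to $c_{\hat{\mathcal O}\hat{\mathcal O}D}\,\xi^{d/2}$, with an undetermined OPE coefficient. On the gravity side, ref. [1] solved the problem only for a tensionless end-of-the-world brane.

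In this paper we address these three points. Our main result is that, for a scalar boundary primary of dimension $\hat\Delta$ in a unitary BCFT with $d\ge3$,

$$
\boxed{\ \Delta S\le\hat\Delta\,B_{d-1}(\xi)\quad\text{at all times.}\ } \tag{1.2}
$$

No other BCFT data enter, and nothing is assumed about which operator is lightest. The energy density may be negative in places, so (1.2) does not follow from energy conservation. We prove it by expressing the modular energy exactly in terms of the angular distribution of the radiated energy, which is positive by the averaged null energy condition (ANEC).

The same distribution determines the missing OPE coefficient, and we find

$$
0\le c_{\hat{\mathcal O}\hat{\mathcal O}D}\le \frac{\Gamma(\frac d2)^2}{2\pi^{\frac{d-1}2}\Gamma(\frac{d+1}2)}\;\frac{\Gamma(\hat\Delta+\frac12)\,\Gamma(\hat\Delta+2-\frac d2)}{\Gamma(\hat\Delta)\,\Gamma(\hat\Delta+\frac{3-d}2)} . \tag{1.3}
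$$

The free scalar saturates the upper bound with both Neumann and Dirichlet conditions.

Finally, we compute the holographic entropy in $d=3$ for any tension, to first order in the mass. If the brane meets the conformal boundary at an angle $\varphi_*$, the entropy decays as $\xi^{\min(3,\,1+\pi/\varphi_*)/2}$. The $\xi^{3/2}$ law therefore fails for every positive tension. As the tension becomes critical, a particle bound to the brane saturates (1.2).

Several ingredients come from earlier work. The use of relative entropy for this quench is that of [1,2]. The ANEC was derived in flat space in [7,8] and in AdS in [9]; rays parallel to a boundary were recently considered in [10]. Energy detectors and their relation to shock waves are due to Hofman and Maldacena [11], and they were applied to two-dimensional interfaces in [12]. For chiral two-dimensional theories, a sharp bound on the modular energy in terms of the energy appears in [13]. Shock waves on an AdS$_3$ brane and their spectrum were found in [14], linearized AdS/BCFT was studied in [15], and its entanglement first law in [16]. The new step behind (1.2) is the inversion formula of section 3.1 and the control of its kernel. We do not construct the nonlinear geometry at non-zero tension, which remains an open problem.

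Section 2 describes the quench and states our assumptions. Section 3 derives (1.2), (1.3) and the behavior at early and late times. Section 4 treats the holographic quench. Two appendices contain the remaining computations.

## 2 The BCFT Setup

### 2.1 The boundary local quench

Consider a unitary BCFT on the half-space $x\ge0$, with $d\ge3$, in the normalized state

$$
|\hat{\mathcal O}\rangle\propto\hat{\mathcal O}(t=i\epsilon,\vec 0)\,|0\rangle , \tag{2.1}
$$

where $\hat{\mathcal O}$ is a scalar boundary primary. The region $A$ is a half-ball of radius $R$ centered at the origin, at time $t$. We denote by $\Delta S$ its entropy minus that of the vacuum.

The map $t\pm r=\epsilon\tan\frac{\tau\pm\chi}{2}$ takes the theory to $\mathbb R\times S^{d-1}_+$. We describe the hemisphere by unit vectors $X$ with $X_\perp\ge0$, and write $\Omega_k$ for the area of $S^k$. The state becomes an $SO(d-1)$-invariant energy eigenstate, with energy $\hat\Delta$ above the vacuum. The region becomes a half-cap $A_\theta=\{X\cdot e\ge\cos\theta\}$, centered at a point $e$ of the equator, with

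$$
\cot\theta=\frac{\epsilon^2+t^2-R^2}{2R\epsilon},\qquad \xi=\sin^2\theta . \tag{2.2}
$$

This is the cross-ratio of [1]. At late times $\xi\simeq4R^2\epsilon^2/t^4$. The state is pure and rotationally invariant, so $\Delta S(\theta)=\Delta S(\pi-\theta)$. It is therefore enough to consider $\theta\le\pi/2$.

### 2.2 The entanglement of radiation

The vacuum modular Hamiltonian of a half-ball is local [17,18], and positivity of relative entropy gives

$$
\Delta S\le\langle K\rangle,\qquad K=2\pi\int_{A_\theta}d\Omega\,\frac{X\cdot e-\cos\theta}{\sin\theta}\,T_{\tau\tau}. \tag{2.3}
$$

Throughout, $\langle\cdot\rangle$ is the expectation value in (2.1) minus the vacuum value. Besides (2.3), we use two standard properties.

**(i) ANEC.** The integral $\int d\lambda\,T_{\lambda\lambda}$ along a complete null line parallel to the boundary is a non-negative operator. The half-space is Weyl equivalent to AdS$_d$, where these lines are complete null geodesics. This is therefore the ANEC in AdS derived in [9].

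**(ii) Integrability of the energy.** The energy density is smooth away from the boundary and integrable up to it. Its integral is the Hamiltonian, apart from the contribution of a possible decoupled CFT$_{d-1}$ living on the boundary.

Property (ii) reflects the boundary OPE of $T_{\mu\nu}$. This contains the displacement operator and spin-two primaries of dimension $\Delta_2$, which enter with the power $x^{\Delta_2-d}$ [19,20]. Unitarity requires $\Delta_2\ge d-1$, and at equality the operator is a conserved boundary stress tensor, which decouples (see also [21]).

### 2.3 Kinematics of the stress tensor

Let $w=X_\perp^2$. By symmetry, $\langle T_{\mu\nu}\rangle$ is described by an energy density $\varrho(w)$, a pressure $P(w)$ along the meridians and a pressure $P_t(w)$ along the parallels. A radial energy flux is excluded by conservation and regularity at the pole. In $d=3$ there can also be parity-odd components, which will drop out below.

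Conservation and tracelessness give

$$
P_t=P-\frac{2(1-w)}{d-2}P',\qquad \varrho=(d-1)P-2(1-w)P' . \tag{2.4}
$$

Thus one arbitrary function remains. With $b=\sqrt{1-w}$, the second equation integrates to $b^{d-1}P=\int_0^b db'\,b'^{\,d-2}\varrho$. Property (ii) then implies that $P$ is continuous on $[0,1]$ and that

$$
\|P\|\equiv|P(0)|+\int_0^1dy\,|P'(y^2)|<\infty . \tag{2.5}
$$

We take $D=T_{xx}|_{x=0}$ and normalize the two-point function of $\hat{\mathcal O}$ to one. The state-operator map then identifies the OPE coefficient with the pressure on the wall,

$$
c_{\hat{\mathcal O}\hat{\mathcal O}D}=P(0). \tag{2.6}
$$

### 2.4 The energy of radiation

The null geodesics that leave a point $e$ of the equator at $\tau=0$ are

$$
X(\tau)=e\cos\tau+n\sin\tau,\qquad 0<\tau<\pi ,
$$

where $n$ is a unit vector orthogonal to $e$, with $u\equiv n_\perp\in(0,1]$. Let $k$ be the tangent vector, with $k^\tau=1$, and define

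$$
\mathcal E(n)=\int_0^\pi d\tau\,\sin^d\tau\;\langle T_{\mu\nu}\rangle k^\mu k^\nu . \tag{2.7}
$$

In the AdS metric $ds^2/X_\perp^2$, the affine parameter obeys $d\lambda=d\tau/X_\perp^2$ and the stress tensor is $X_\perp^{d-2}T_{\mu\nu}$. Since $X_\perp=u\sin\tau$, the ANEC integral equals $u^d\mathcal E(n)$. Hence $\mathcal E(n)\ge0$.

In $d=3$ there are two directions for each $u$. We average over them, which removes the parity-odd terms and preserves positivity. In all dimensions we can then write $\mathcal E=\mathcal E(u)$.

If $e$ is the image of spatial infinity, these geodesics generate $\mathscr I^+$. The conformal Killing vector

$$
\epsilon\,\partial_t=(1-X\!\cdot\! e\,\cos\tau)\,\partial_\tau-\sin\tau\,\nabla(X\!\cdot\! e)
$$

equals $\sin^2\tau\;k$ on them. Therefore $\mathcal E/\epsilon$ is the energy radiated per unit solid angle, and $u$ is the cosine of the angle between the radiation and the normal to the boundary.

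The associated current has no flux through the boundary. Comparing its flux through the light cone with its flux through $\tau=0$ gives

$$
\int d\Omega_n\,\mathcal E=\int d\Omega\,(1-X\cdot e)\,\varrho=\int d\Omega\,\varrho .
$$

A decoupled boundary sector may carry a further energy $\hat\Delta_0\ge0$. We conclude that

$$
d\nu(u)=\frac{1}{\hat\Delta}\Big[\Omega_{d-3}\,(1-u^2)^{\frac{d-4}2}\,\mathcal E(u)+\hat\Delta_0\,\delta(u)\Big]du \tag{2.8}
$$

is a probability measure on $[0,1]$. We denote its mean by $\bar u$.

We now relate $\nu$ to the pressure. Along the geodesic $w=u^2\sin^2\tau$, and the squared velocity along the parallels is $(1-u^2)/(1-w)$. From (2.4),

$$
\langle T_{\mu\nu}\rangle k^\mu k^\nu=d\,P-2(1-w)P'-\frac{2(1-u^2)}{d-2}P' . \tag{2.9}
$$

Introduce

$$
G(u)=(d-1)\int_0^\pi d\tau\,\sin^{d-2}\tau\;P(u^2\sin^2\tau). \tag{2.10}
$$

The vanishing of $\int_0^\pi d\tau\,\partial_\tau(\sin^{d-1}\tau\cos\tau\,P)$ gives $d\int\sin^d\tau\,P=G+2\int\sin^d\tau\,(u^2-w)P'$. Using this identity in (2.7), we find

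$$
\mathcal E(u)=G(u)-\frac{1-u^2}{(d-2)\,u}\,G'(u). \tag{2.11}
$$

Since $G$ is bounded at $u=1$, this equation integrates to

$$
G(v)=\frac{(d-2)\hat\Delta}{\Omega_{d-3}}\,(1-v^2)^{1-\frac d2}\int_v^1u\,d\nu(u). \tag{2.12}
$$

In particular, $G$ is non-negative as well.

## 3 Universal bound on the entanglement entropy

### 3.1 Modular energy from the energy flux

Set $\sigma=\sin\theta$. It is convenient to work with

$$
N(\sigma)=\int_{A_\theta}d\Omega\,(X\cdot e)\,\varrho=\int_{|Y|<\sigma,\;Y_\perp>0}d^{d-1}Y\,\varrho(Y_\perp^2), \tag{3.1}
$$

where the second form follows by projecting the half-cap along $e$. Differentiating (2.3) gives $\partial_\theta(\tan\theta\,\langle K\rangle)=2\pi N\sin\theta/\cos^2\theta$, so that

$$
\langle K\rangle=2\pi\cot\theta\int_0^\theta d\alpha\,\frac{\sin\alpha}{\cos^2\alpha}\,N(\sin\alpha). \tag{3.2}
$$

Here and below, $\theta=\pi/2$ is understood as a limit.

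We wish to express $N$ through the non-negative functions $\mathcal E$ and $G$. Define

$$
\Phi(q)={}_2F_1\!\left(-\tfrac12,-\tfrac12;\tfrac{d-1}2;q\right),\qquad q_v=1-\frac{v^2}{\sigma^2}. \tag{3.3}
$$

All Taylor coefficients of $\Phi$ are positive, and Gauss's formula gives

$$
\Phi(1)=\frac{\Gamma(\frac{d-1}2)\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)^2},\qquad 2\Phi'(1)=\frac{\Phi(1)}{d-1}. \tag{3.4}
$$

In appendix A we prove that, for every pressure satisfying (2.5),

$$
N(\sigma)=\frac{\pi^{\frac{d-3}2}\,\sigma^{d-2}}{(d-1)\,\Gamma(\frac{d-1}2)}\int_0^\sigma dv\;q_v^{\frac{d-3}2}\Big[(d-2)\,\Phi(q_v)\,\mathcal E(v)+2q_v\,\Phi'(q_v)\,G(v)\Big]. \tag{3.5}
$$

Substituting (2.8) and (2.12), and exchanging the order of integration, we obtain

$$
N(\sigma)=\hat\Delta\,\gamma_d\,\sigma^{d-2}\int d\nu(u)\,\kappa(u,\sigma),\qquad \gamma_d=\frac{\Gamma(\frac{d-1}2)}{2\sqrt\pi\,\Gamma(\frac d2)}, \tag{3.6}
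$$

with

$$
\kappa(u,\sigma)=\frac{1}{\Phi(1)}\left[\mathbf 1_{u<\sigma}\,(1-u^2)^{2-\frac d2}\,q_u^{\frac{d-3}2}\,\Phi(q_u)+2u\int_0^{\min(u,\sigma)}\!\!dv\,(1-v^2)^{1-\frac d2}\,q_v^{\frac{d-1}2}\,\Phi'(q_v)\right]. \tag{3.7}
$$

Note that $\kappa(0,\sigma)=1$. An energy $\hat\Delta_0$ spread uniformly over the equator contributes $\hat\Delta_0\gamma_d\sigma^{d-2}$ to $N$. Equation (3.6) thus also accounts for the decoupled sector, through the delta function in (2.8).

Combining (3.2) and (3.6) gives the exact relation

$$
\langle K\rangle=2\pi\gamma_d\,\hat\Delta\,\cot\theta\int_0^\theta d\alpha\,\frac{\sin^{d-1}\alpha}{\cos^2\alpha}\int d\nu(u)\,\kappa(u,\sin\alpha). \tag{3.8}
$$

The angular distribution of the radiation therefore determines the modular energy at all times.

### 3.2 The bound at all times

We need two properties of the kernel.

First, $\kappa(u,\sigma)$ is non-negative and non-decreasing in $\sigma$. Indeed, $q_v$ grows with $\sigma$, the functions $\Phi$ and $\Phi'$ are positive and increasing, and the powers of $q_v$ in (3.7) are non-negative for $d\ge3$. The range of integration and the support of the first term also grow with $\sigma$.

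Second, $\kappa(u,1)$ is strictly concave and decreasing in $u$. To see this, set $\sigma=1$, so that $q_u=1-u^2$ and

$$
\Phi(1)\,\kappa(u,1)=\sqrt{q_u}\,\Phi(q_u)+2u\int_0^udv\,\sqrt{q_v}\,\Phi'(q_v). \tag{3.9}
$$

Its first two derivatives are

$$
\begin{aligned}
\Phi(1)\,\partial_u\kappa(u,1)&=-\frac{u\,\Phi(q_u)}{\sqrt{q_u}}+2\int_0^udv\,\sqrt{q_v}\,\Phi'(q_v),\\
\Phi(1)\,\partial_u^2\kappa(u,1)&=-\frac{\Phi(q_u)-2q_u\Phi'(q_u)}{q_u^{3/2}} .
\end{aligned} \tag{3.10}
$$

Write $\Phi=\sum_j\phi_jq^j$, with $\phi_j>0$. The combination $\Phi-2q\Phi'=\sum_j(1-2j)\phi_jq^j$ decreases on $[0,1]$. By (3.4), its value at $q=1$ is $\frac{d-2}{d-1}\Phi(1)>0$. The second derivative in (3.10) is therefore negative, and the first vanishes at $u=0$. This proves the second property.

Together, the two properties and Jensen's inequality give

$$
0\le\int d\nu\,\kappa(u,\sigma)\le\int d\nu\,\kappa(u,1)\le\kappa(\bar u,1)\le1 . \tag{3.11}
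$$

It remains to perform the integral over $\alpha$ in (3.8). Changing variable to $\sin^2\alpha$ and using Euler's transformation, we find

$$
\cot\theta\int_0^\theta d\alpha\,\frac{\sin^{d-1}\alpha}{\cos^2\alpha}
=\frac{\xi^{\frac{d-1}2}\sqrt{1-\xi}}{d}\,{}_2F_1\!\left(\tfrac32,\tfrac d2;\tfrac{d+2}2;\xi\right)
=\frac{B_{d-1}(\xi)}{2\pi\gamma_d}. \tag{3.12}
$$

We arrive at

$$
\Delta S\;\le\;\langle K\rangle\;\le\;\kappa(\bar u,1)\,\hat\Delta\,B_{d-1}(\xi)\;\le\;\hat\Delta\,B_{d-1}(\xi), \tag{3.13}
$$

which proves (1.2). The first property also shows that $\langle K\rangle/B_{d-1}$ is a non-decreasing function of $\xi$, because it is a weighted average over $(0,\theta)$ of a non-decreasing function.

In the two lowest dimensions the bound reads

$$
\Delta S\le2\hat\Delta\,(1-\theta\cot\theta)\quad(d=3),\qquad \Delta S\le\frac{\pi\hat\Delta}{2}\,\frac{(1-\cos\theta)^2}{\sin\theta}\quad(d=4), \tag{3.14}
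$$

with $\theta=\arcsin\sqrt\xi$. For example, the excess of entropy in a three-dimensional BCFT never exceeds $2\hat\Delta$.

The function $B_{d-1}$ cannot be replaced by a smaller one. The equality $\langle K\rangle=\hat\Delta B_{d-1}$ holds precisely when $\bar u=0$, as happens for an operator in a decoupled boundary CFT. If that CFT is holographic, $\Delta S/\langle K\rangle\to1$ for $1\ll\hat\Delta\ll C_T$ [4,6]. In section 4 we will approach the bound in $d=3$ with no decoupled sector.

The result extends to interfaces by folding. It also extends to any energy eigenstate, including those of spinning operators, if $\Delta S$ is averaged over the center $e$ of the half-cap. This average replaces $\langle T_{\mu\nu}\rangle$ by its $SO(d-1)$-invariant part, which is all that we used.

### 3.3 A sum rule for the displacement operator

Setting $v=0$ in (2.10) and (2.12), and using (2.6), gives

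$$
c_{\hat{\mathcal O}\hat{\mathcal O}D}=\frac{\Gamma(\frac d2)^2}{2\pi^{\frac{d-1}2}\Gamma(\frac{d+1}2)}\;\hat\Delta\,\bar u . \tag{3.15}
$$

The pressure on the wall thus measures the normal momentum of the radiation. In $d=2$ all radiation is normal to the boundary, and (3.15) with $\bar u=1$ is the Ward identity of [2], up to the conventional factor $2\pi$ in the stress tensor.

For $d\ge3$, the sum rule shows that $c_{\hat{\mathcal O}\hat{\mathcal O}D}\ge0$. It also turns the middle inequality of (3.13) into a stronger bound, valid at all times, whenever this coefficient is known.

To bound $\bar u$ from above, we use the ANEC as an operator statement. Let $\mathsf E(n)\ge0$ be the energy flux operator at $\mathscr I^+$, and define

$$
\mathsf P_\perp=\int d\Omega_n\,u\,\mathsf E(n),\qquad \langle\mathsf P_\perp\rangle=\hat\Delta\,\bar u/\epsilon .
$$

Translations along the boundary move each generator of $\mathscr I^+$ along itself. Hence $\mathsf P_\perp$ commutes with the boundary momentum $\mathsf P^a$. This momentum is $\int d\Omega_n\,n^a\,\mathsf E(n)$, where $n^a=(1,\vec n_\parallel)$, plus the future-directed momentum of any decoupled sector.

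Since $n_an^a=-u^2$, every future-directed unit vector $U^a$ obeys $-U\cdot n\ge u$. It follows that $\mathsf P_\perp\le-U\cdot\mathsf P$. We now divide momentum space into small cells, in which $\mathsf P_\perp$ is block diagonal, and choose $U$ along the momentum in each cell. Refining the partition gives

$$
\langle\mathsf P_\perp\rangle\le\big\langle\sqrt{-\mathsf P^2}\,\big\rangle . \tag{3.16}
$$

The two-point function of $\hat{\mathcal O}$ fixes the momentum distribution of the state (2.1). It is proportional to $(-p^2)^{\hat\Delta-\frac{d-1}2}e^{-2\epsilon p^0}$ in the forward cone. The integral of this weight, up to a factor independent of $\hat\Delta$, is

$$
Z(\hat\Delta)=\epsilon^{-2\hat\Delta}\,\Gamma(\hat\Delta)\,\Gamma\!\left(\hat\Delta+\tfrac{3-d}2\right).
$$

The right-hand side of (3.16) equals $Z(\hat\Delta+\frac12)/Z(\hat\Delta)$, so

$$
\hat\Delta\,\bar u\le\frac{\Gamma(\hat\Delta+\frac12)\,\Gamma(\hat\Delta+2-\frac d2)}{\Gamma(\hat\Delta)\,\Gamma(\hat\Delta+\frac{3-d}2)} . \tag{3.17}
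$$

Together with (3.15), this proves (1.3).

Let us compare with the free scalar. With Neumann conditions, the operator $\phi$ has $\hat\Delta=\frac d2-1$ and excites the constant mode on the hemisphere. Then $\varrho=2\hat\Delta/\Omega_{d-1}$ and

$$
c_{\hat{\mathcal O}\hat{\mathcal O}D}=\frac{d-2}{(d-1)\,\Omega_{d-1}} .
$$

With Dirichlet conditions, the operator $\partial_x\phi$ has $\hat\Delta=\frac d2$ and $D=\frac12(\partial_x\phi)^2$. Wick's theorem gives $c_{\hat{\mathcal O}\hat{\mathcal O}D}=2/\Omega_{d-1}$. Both values equal the upper bound in (1.3). This is expected, since (3.16) is an equality for a single massless particle.

### 3.4 OPE at early and late times

For $\xi\to0$, equation (3.8) is sensitive to the radiation that grazes the boundary. If $\nu$ has an atom at $u=0$, then $\langle K\rangle\simeq\hat\Delta_0B_{d-1}$. Suppose instead that there is none.

At small $u$ the whole geodesic in (2.7) lies close to the boundary, so we can use the boundary OPE. The displacement family contributes only at order $u^2$, because each of its terms contains at least two factors of $X_\perp$ or $k_\perp$. Let $\Delta_2$ be the lowest dimension at which spin-two primaries contribute to $\varrho$. Then

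$$
\frac{d\nu}{du}=a\,u^{\Delta_2-d}\,(1+o(1))+O(u^2). \tag{3.18}
$$

The coefficient $a$ is a non-zero multiple of that contribution. If $\Delta_2\le d$, it is the leading term, and the ANEC requires $a>0$.

We can now expand the two terms of (3.7) at small $\sigma$. In the first we rescale $u$ by $\sigma$. In the second we use dominated convergence, which produces a factor $\sigma\bar u$. The remaining integrals are (A.2) and (A.3), with $2j=\Delta_2-d$ and $j=0$ respectively. Using (3.15), we obtain

$$
\langle K\rangle=a\,\mathcal A_d(\Delta_2)\,\hat\Delta\,\xi^{\Delta_2/2}+\frac{\pi^{\frac{d+1}2}\,c_{\hat{\mathcal O}\hat{\mathcal O}D}}{2(d-1)\,\Gamma(\frac{d+3}2)}\,\xi^{d/2}+o\big(\xi^{\min(\Delta_2,d)/2}\big), \tag{3.19}
$$

where

$$
\mathcal A_d(\Delta_2)=\frac{\sqrt\pi\,\Gamma(\frac d2)\,\Gamma(\frac{\Delta_2-d+1}2)\,\Gamma(\frac{\Delta_2}2+1)}{2(d-1)\,\Gamma(\frac{\Delta_2+1}2)\,\Gamma(\frac{\Delta_2+3}2)} . \tag{3.20}
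$$

The second term in (3.19) reproduces the result of [1,2]. It gives the leading behavior only when $\Delta_2>d$. In the window $d-1<\Delta_2<d$, the modular energy decays more slowly, as $t^{-2\Delta_2}$.

In a general theory, (3.19) is an upper bound on $\Delta S$. We next study a class of theories in which it is the entropy itself.

## 4 Holographic Study of Boundary Quenches

### 4.1 Holographic dictionary at non-zero tension

We take $d=3$, set the AdS radius to one, and write the perturbed Poincaré metric as

$$
ds^2=\frac{1}{z^2}\left(dz^2+dx^2-dx^+dx^-+h_{MN}\,dx^Mdx^N\right),\qquad x^\pm=t\pm x_\parallel . \tag{4.1}
$$

In polar coordinates $x=\mathsf r\cos\varphi$, $z=\mathsf r\sin\varphi$, the bulk of AdS/BCFT [22,23] is the wedge $0<\varphi<\varphi_*$. The brane tension, in the normalization of [1], is $\lambda=-2\cos\varphi_*$. It is positive for $\varphi_*>\pi/2$ and becomes critical as $\varphi_*\to\pi$.

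As in [4], the quench is dual to a falling particle of mass $M$. Its trajectory is

$$
\mathsf r^2=\epsilon^2+t^2,\qquad x_\parallel=0,\qquad\varphi=\varphi_0 ,
$$

and its energy corresponds to $\hat\Delta=M/\sin\varphi_0$. The particle can be bound to the brane, with $\varphi_0=\varphi_*$. For $\lambda\ge0$ it can also follow a bulk geodesic, with $\varphi_0=\pi/2$. We work to first order in $G_NM$ and set $\epsilon=1$.

We need only the $++$ component of the linearized Einstein equation. With $i$ running over $x$ and $z$, it reads

$$
\partial_i\!\left(\frac{\Gamma_i}{z^2}\right)-\frac{\partial_+^2h_{ii}}{2z^2}=\frac{8\pi G_N}{z^2}\,T^{\rm bulk}_{++},\qquad \Gamma_i=\partial_+h_{+i}-\tfrac12\partial_ih_{++}. \tag{4.2}
$$

We choose a gauge in which the brane stays at $\varphi=\varphi_*$. The $++$ component of the junction condition then says that the normal component of $\Gamma_i$ vanishes on the brane, away from the particle. At the conformal boundary, $h_{++}\simeq\frac{16\pi G_N}{3}z^3\langle T_{++}\rangle$, so that $\Gamma_z/z^2\to-8\pi G_N\langle T_{++}\rangle$. The perturbation is normalizable, and we drop surface terms at $x^+\to\pm\infty$ and $\mathsf r\to0,\infty$.

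Equation (4.2) implies the first law [16] in the form that we need. Use a boundary conformal transformation to map $A_\theta$ to the region $x_\parallel>0$ at $t=0$. The Ryu–Takayanagi surface [24] is then $x^+=x^-=0$. The future horizon of the entanglement wedge is $x^-=0$, $x^+>0$, and for $\theta<\pi/2$ the particle does not cross it.

Multiplying (4.2) by $x^+$ and integrating over this horizon gives

$$
\frac12\int\frac{dx\,dz}{z^2}\,h_{ii}\Big|_{x^\pm=0}=8\pi G_N\int_0^\infty dx\int_0^\infty dx^+\,x^+\langle T_{++}\rangle . \tag{4.3}
$$

The unperturbed surface is extremal and orthogonal to the brane, so the left-hand side is the change in its area. Hence $\Delta S=\langle K\rangle$ at this order. By (3.8), it only remains to find $\nu$.

### 4.2 The energy flux

We return to the original frame. The plane $x^-=0$ is the light cone of a boundary point, so by symmetry it is equivalent to the cone of section 2.4. Along its generator at fixed $x$ we have

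$$
X_\perp=\frac{2x}{\sqrt{(1+x^2)^2+4t^2}} .
$$

Writing $x=e^s$, the maximum of $X_\perp$ is $u=1/\cosh s$. The Weyl factor gives $\mathcal E\propto(1+x^2)^2\int dx^+\langle T_{++}\rangle$, and the angular measure is $2\,dx/(1+x^2)$. Therefore

$$
d\nu\propto(1+x^2)\,dx\int dx^+\,\langle T_{++}\rangle . \tag{4.4}
$$

Let $H=\int dx^+h_{++}$ on this plane. Integrating (4.2) over all $x^+$ removes every other component of the metric and leaves the shock wave equation [11,14]

$$
-\partial_i\!\left(z^{-2}\partial_iH\right)\propto\delta(\mathsf r-1)\,\delta(\varphi-\varphi_0),\qquad\partial_\varphi H\big|_{\varphi_*}=0 . \tag{4.5}
$$

A particle on the brane corresponds to the limit $\varphi_0\to\varphi_*$ of the source.

We solve (4.5) in appendix B. Setting $\omega=\pi/\varphi_*$, the result is

$$
d\nu=\cosh s\;\big(\cos\varphi_0-\sin\varphi_0\,\partial_{\varphi_0}\big)\,\Pi(s,\varphi_0)\;ds,\qquad \Pi(s,\varphi)=\frac{1}{2\varphi_*}\,\frac{\sin\omega\varphi}{\cosh\omega s-\cos\omega\varphi}, \tag{4.6}
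$$

with $s\in\mathbb R$ and $u=1/\cosh s$.

The function $\Pi$ is the Poisson kernel of the strip $0<\varphi<\varphi_*$. Applying it to the harmonic functions $\cosh s\,\sin(\varphi_*-\varphi)$ and $\varphi_*-\varphi$ gives

$$
\int ds\,\cosh s\;\Pi=\frac{\sin(\varphi_*-\varphi)}{\sin\varphi_*},\qquad \int ds\;\Pi=\frac{\varphi_*-\varphi}{\varphi_*}. \tag{4.7}
$$

The first identity confirms that (4.6) has unit mass. The second yields

$$
\bar u=\frac{\sin\varphi_0+(\varphi_*-\varphi_0)\cos\varphi_0}{\varphi_*}, \tag{4.8}
$$

which fixes $c_{\hat{\mathcal O}\hat{\mathcal O}D}$ through (3.15).

For the particle on the brane, these expressions simplify to

$$
d\nu=\frac{\pi\sin\varphi_*}{4\varphi_*^2}\,\frac{\cosh s}{\cosh^2(\omega s/2)}\,ds,\qquad\bar u=\frac{\sin\varphi_*}{\varphi_*}. \tag{4.9}
$$

For the bulk geodesic we find instead

$$
d\nu=\frac{\pi}{2\varphi_*^2}\,\frac{\cosh s\,\big(1-\cos\frac{\pi\omega}2\cosh\omega s\big)}{\big(\cosh\omega s-\cos\frac{\pi\omega}2\big)^2}\,ds,\qquad\bar u=\frac1{\varphi_*}. \tag{4.10}
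$$

The latter measure is positive because $1<\omega\le2$ in this case.

### 4.3 Comparison with the OPE and the bound

For any tension and at all times, the holographic entropy at first order in $G_NM$ is

$$
\Delta S=2\hat\Delta\cot\theta\int_0^\theta d\alpha\,\tan^2\alpha\int d\nu(u)\,\kappa(u,\sin\alpha), \tag{4.11}
$$

with $\kappa$ given by (3.7) at $d=3$ and $\nu$ by (4.6).

The large-$|s|$ tail of (4.6) has the form (3.18), with

$$
\Delta_2=1+\omega,\qquad a=\frac{2^{1-\omega}}{\varphi_*}\big(\cos\varphi_0\sin\omega\varphi_0-\omega\sin\varphi_0\cos\omega\varphi_0\big)>0 . \tag{4.12}
$$

This dimension is that of the lightest Kaluza–Klein graviton [14]. Equation (3.19) now gives three regimes.

**Negative tension.** Here $\Delta_2>3$ and the displacement operator dominates. For the particle on the brane,

$$
\Delta S\simeq\frac{\pi^2}{64}\,\frac{\sin\varphi_*}{\varphi_*}\,\hat\Delta\,\xi^{3/2}. \tag{4.13}
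$$

**Zero tension.** The measure becomes $d\nu=ds/(\pi\cosh s)$, which is isotropic and corresponds to constant $P$. Thus $\Delta S=\hat\Delta B_3(\xi)$. This agrees with [1], where both the entropy and the energy are half of those in the doubled geometry.

In this case $\Delta_2=3$ and $a=\bar u=2/\pi$. The two terms of (3.19) have coefficients $\frac{3\pi}{32}\hat\Delta$ and $\frac{\pi}{32}\hat\Delta$, which add up to the expected $\frac\pi8\hat\Delta$. The displacement operator accounts for only a quarter of the answer.

**Positive tension.** Here $2<\Delta_2<3$ and the graviton dominates:

$$
\Delta S\simeq\frac{\pi a}{8}\,\frac{\Gamma(\frac{\omega-1}2)\,\Gamma(\frac{\omega+3}2)}{\Gamma(1+\frac\omega2)\,\Gamma(2+\frac\omega2)}\;\hat\Delta\,\left(\frac{2R\epsilon}{t^2}\right)^{1+\pi/\varphi_*}. \tag{4.14}
$$

In particular, no bound proportional to $\xi^{d/2}$ can hold for boundary quenches in general.

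Finally, let $\varphi_*\to\pi$ for the particle on the brane, after taking $G_NM\to0$. By (4.9), $\bar u\to0$, so $\nu$ concentrates at $u=0$. The kernel is bounded and tends to one at that point. Dominated convergence in (4.11) then gives

$$
\frac{\Delta S}{\hat\Delta}\;\longrightarrow\;2\,(1-\theta\cot\theta)=B_2(\xi) \tag{4.15}
$$

at every time. The bound (1.2) is therefore optimal in $d=3$ even among theories with no decoupled boundary sector.

## A Proof of the inversion formula

We first prove (3.5) for polynomial pressures and then extend it by continuity.

We use the integral [25, eq. 7.512.4]

$$
\int_0^1dq\,q^{c-1}(1-q)^{\beta-1}\,{}_2F_1(a_1,a_2;c;q)=\frac{\Gamma(c)\,\Gamma(\beta)\,\Gamma(c+\beta-a_1-a_2)}{\Gamma(c+\beta-a_1)\,\Gamma(c+\beta-a_2)}, \tag{A.1}
$$

valid when $c$, $\beta$ and $c+\beta-a_1-a_2$ are positive. Since $\Phi'=\frac1{2(d-1)}\,{}_2F_1(\frac12,\frac12;\frac{d+1}2;q)$, it implies for real $j>-\frac12$ that

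$$
\frac{1}{\Gamma(\frac{d-1}2)}\int_0^\sigma dv\,q_v^{\frac{d-3}2}\,\Phi(q_v)\,v^{2j}=\frac{\mu_j}{2}\,\sigma^{2j+1}, \tag{A.2}
$$

$$
\frac{2}{\Gamma(\frac{d-1}2)}\int_0^\sigma dv\,q_v^{\frac{d-1}2}\,\Phi'(q_v)\,v^{2j}=\frac{\mu_j}{4j+2d}\,\sigma^{2j+1}, \tag{A.3}
$$

where

$$
\mu_j=\frac{\Gamma(j+\frac12)\,\Gamma(j+1+\frac d2)}{\Gamma(j+\frac{d+1}2)^2}.
$$

Take $P=w^\ell$ with $\ell$ a non-negative integer, and set $m=\ell+\frac{d-1}2$. Terms proportional to $\ell$ are absent when $\ell=0$. From (2.4), (2.10) and (2.11),

$$
\varrho=2m\,w^\ell-2\ell\,w^{\ell-1},\qquad G=g\,u^{2\ell},\qquad(d-2)\,\mathcal E=g\left[(2m-1)\,u^{2\ell}-2\ell\,u^{2\ell-2}\right], \tag{A.4}
$$

with $g=(d-1)\sqrt\pi\,\Gamma(m)/\Gamma(m+\frac12)$.

The integral of $Y_\perp^{2j}$ over the half-ball in (3.1) is

$$
\frac{\pi^{\frac{d-2}2}\,\Gamma(j+\frac12)}{2\,\Gamma(j+\frac{d+1}2)}\,\sigma^{2j+d-1}.
$$

The left-hand side of (3.5) is therefore

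$$
\frac{\pi^{\frac{d-2}2}\,\sigma^{d-1}}{\Gamma(m)}\left[\Gamma(\ell+\tfrac12)\,\sigma^{2\ell}-\ell\,\Gamma(\ell-\tfrac12)\,\sigma^{2\ell-2}\right]. \tag{A.5}
$$

By (A.2) and (A.3), the right-hand side is

$$
\frac{\pi^{\frac{d-2}2}\,\sigma^{d-1}\,\Gamma(m)}{\Gamma(m+\frac12)}\left[\left(m-\frac12+\frac1{4m+2}\right)\mu_\ell\,\sigma^{2\ell}-\ell\,\mu_{\ell-1}\,\sigma^{2\ell-2}\right]. \tag{A.6}
$$

The factor in round brackets equals $m^2/(m+\frac12)$. Moreover,

$$
\mu_\ell=\frac{\Gamma(\ell+\frac12)\,\Gamma(m+\frac32)}{\Gamma(m+1)^2},\qquad\mu_{\ell-1}=\frac{\Gamma(\ell-\frac12)\,\Gamma(m+\frac12)}{\Gamma(m)^2}.
$$

Hence (A.5) and (A.6) coincide, and (3.5) holds for all polynomials.

It remains to check continuity in the norm (2.5). We have $\sup|P|\le2\|P\|$, so $\sup|G|$ and $\int_0^1dy\,|\varrho(y^2)|$ are bounded by constant multiples of $\|P\|$. The same is true of $\int_0^1dv\,|\mathcal E(v)|$, by (2.7), (2.9) and the estimate

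$$
\int_0^1dv\,|P'(v^2\sin^2\tau)|\le\frac{\|P\|}{\sin\tau}.
$$

The kernels in (3.5) are bounded for $d\ge3$. Both sides are thus continuous linear functionals of $P$. Even polynomials in $y$ are dense in $L^1[0,1]$, so polynomials in $w$ are dense in the norm (2.5). This completes the proof.

## B The shock wave in the wedge

Set $\mathsf r=e^s$ and $H=e^s\,\Psi(s,\varphi)$. Up to normalization, (4.5) becomes

$$
\frac{\partial_s^2\Psi-\Psi}{\sin^2\varphi}+\partial_\varphi\!\left(\frac{\partial_\varphi\Psi}{\sin^2\varphi}\right)=-\delta(s)\,\delta(\varphi-\varphi_0). \tag{B.1}
$$

The angular eigenfunctions obey $-\sin^2\varphi\,(\psi'/\sin^2\varphi)'=(\eta^2-1)\psi$. Those that are normalizable at $\varphi=0$ are

$$
\psi=(\cos\varphi-\sin\varphi\,\partial_\varphi)\sin\eta\varphi,\qquad\psi'=(\eta^2-1)\sin\varphi\,\sin\eta\varphi . \tag{B.2}
$$

The operator is positive, so $\eta>1$. The Neumann condition then selects $\eta_j=j\omega$ with $j=1,2,\dots$, in agreement with [14]. In Schrödinger form the potential behaves as $2/\varphi^2$ at the origin, so the spectrum is discrete and the eigenfunctions are complete.

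An integration by parts gives their norm, and a Taylor expansion gives their behavior at the conformal boundary:

$$
\int_0^{\varphi_*}\frac{d\varphi}{\sin^2\varphi}\,\psi_j^2=\frac{\varphi_*}2\,(\eta_j^2-1),\qquad\psi_j\simeq\frac13\,\eta_j(\eta_j^2-1)\,\varphi^3 . \tag{B.3}
$$

The solution of (B.1) is

$$
\Psi=\sum_{j\ge1}\frac{\psi_j(\varphi)\,\psi_j(\varphi_0)}{\varphi_*\,\eta_j(\eta_j^2-1)}\,e^{-\eta_j|s|}. \tag{B.4}
$$

The homogeneous solutions $e^{\pm\eta_js}\psi_j$ are excluded, because they make the total energy (4.4) infinite.

Near $\varphi=0$ we have $\varphi\simeq z/x$. The coefficient of $z^3$ in $H$ is then proportional to $x^{-2}\sum_j\psi_j(\varphi_0)e^{-\eta_j|s|}$. Inserting it in (4.4) gives

$$
d\nu=\frac{\cosh s}{\varphi_*}\sum_{j\ge1}\psi_j(\varphi_0)\,e^{-j\omega|s|}\,ds, \tag{B.5}
$$

where the overall constant is the one verified by (4.7). Since $\sum_je^{-j\omega|s|}\sin j\omega\varphi=\varphi_*\,\Pi(s,\varphi)$, this is (4.6).

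At large $|s|$ the term $j=1$ dominates and $e^{-|s|}\simeq u/2$. Adding the two signs of $s$ gives (4.12), with $a=2^{1-\omega}\psi_1(\varphi_0)/\varphi_*$. This coefficient is positive because $\psi_1(0)=0$ and $\psi_1'>0$ on $(0,\varphi_*)$.
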